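\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{RivC}{Rivin's Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\gen}[1]{\langle#1\rangle}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\ball}{\mathbb B}
\newcommand{\e}{\varepsilon}
\renewcommand{\d}{{\rm d}}

\begin{document}

\title{A short proof of Rivin's conjecture on conjugacy growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Antol\'in and Ciobanu settled a conjecture of Rivin by proving that the conjugacy, primitive conjugacy and commensurability growth series of a hyperbolic group are rational if the group is virtually cyclic, and transcendental otherwise. We give a short proof of their theorem from textbook facts about hyperbolic groups. The main new step is an upper bound that treats all conjugacy classes at once, with no reference to roots or torsion.
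\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a group with a finite symmetric generating set $X$, and let $\ball(n)$ be the ball of radius $n$ for the word length $|\cdot|$. We write $\phi_{cj}(n)$, $\phi_{pc}(n)$ and $\phi_{cm}(n)$ for the numbers of conjugacy classes, conjugacy classes of primitive elements, and commensurability classes that meet $\ball(n)$. Here $g$ and $h$ are \emph{commensurable} if $g^m$ is conjugate to $h^k$ for some $m,k\neq0$, and $g$ is \emph{primitive} if it has infinite order and $g^m\neq h^k$ whenever $h\in G$ and $0<|m|<|k|$. The three functions give rise to growth series
\[
\cG_*(z)=\sum_{n\geq 0}\phi_*(n)z^n,\qquad *\in\{cj,pc,cm\}.
\]

After finding that $\cG_{cj}$ is irrational for a non-abelian free group with a free basis, Rivin proposed the following \cite[Conjecture 13.1]{Rivin}.

\begin{RivC}
Among hyperbolic groups, exactly the virtually cyclic ones have a rational conjugacy growth series.
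\end{RivC}

Rationality in the virtually cyclic case is due to Ciobanu, Hermiller, Holt and Rees \cite{CHHR}. Antol\'in and Ciobanu proved the converse in a strong form, and it is their theorem that we reprove.

\begin{theorem}[{\cite[Theorem 1.1]{AC}}]\label{thm:main}
For every hyperbolic group $G$ and every finite symmetric generating set, each of $\cG_{cj}$, $\cG_{pc}$ and $\cG_{cm}$ is
\begin{enumerate}
\item[{\rm (1)}] rational, when $G$ is virtually cyclic;
\item[{\rm (2)}] transcendental over $\Q(z)$, when $G$ is not virtually cyclic.
\end{enumerate}
\end{theorem}

The groups in (2) are called \emph{non-elementary}. As in \cite{AC}, part (2) comes from a two-sided estimate in terms of the growth rate $\lambda=\lim_n(\#\ball(n))^{1/n}$.

\begin{theorem}[{cf.\ \cite[Theorem 1.2]{AC}}]\label{thm:bounds}
If $G$ is a non-elementary hyperbolic group, then there are $A,B>0$ such that, for all large $n$,
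\[
A\frac{\lambda^n}{n}\leq \phi_*(n)\leq B\frac{\lambda^n}{n},\qquad *\in\{cj,pc,cm\}.
\]
\end{theorem}

Estimates of this kind were first obtained by Coornaert and Knieper \cite{CK1,CK2}, whose upper bound is for torsion-free groups. The proof in \cite{AC} quotes their lower bound, as well as Coornaert's estimate for $\#\ball(n)$, which comes from Patterson--Sullivan theory \cite{Co}. For the upper bound it shows that a primitive class has many distinct cyclic permutations, and then controls the other classes through the lengths of their roots. Gekhtman and Yang \cite{GY} count conjugacy classes without boundary measures, for a wide class of actions with contracting elements; they too treat primitive and non-primitive classes separately. Recently Ding and Yang \cite{DY}, using projection complexes, showed that $\phi_{cj}(n)$ is comparable to $\#\ball(n)/n$ in every finitely generated acylindrically hyperbolic group.

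Our upper bound makes no distinction between classes. If a cyclic shift by $m\leq n/2$ letters does not change the element $g$ represented by a geodesic word of length $n$, then $g=uv=vu$ with $|u|=m$. One application of the four-point inequality shows that only $O(\lambda^{n-m})$ elements have this form, and summing over $m$ accounts for all coincidences among cyclic permutations.

For the lower bound we keep the plan of \cite{CK1}, also followed in \cite{GY}: find a definite proportion of $\ball(n)$ that meets each class in $O(n)$ elements. We apply it directly to commensurability classes, so that no estimates for roots are needed here either. Coornaert's estimate is obtained from an inequality of Valiunas \cite{Va}, with a doubling argument in place of his use of Cannon's rationality theorem. Finally, transcendence is read off from a real limit instead of the coefficient asymptotics of algebraic functions.

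Our definition of primitivity is condition (b) of \cite[Proposition 4.3]{AC}. In the presence of torsion, the wording of \cite[Definition 4.1]{AC} is slightly more restrictive. Sections \ref{sec:series}--\ref{sec:bounds} prove the two theorems as stated, and Section \ref{sec:split} shows that they hold for that wording too. The theorem of \cite{AC} on formal languages in acylindrically hyperbolic groups, which takes Theorem \ref{thm:main} as an input, is not discussed here.

\section{Rationality, transcendence and the proof of Theorem \ref{thm:main}}\label{sec:series}

Algebraic functions have no logarithmic singularities (see \cite{Fl} for many uses of this principle). The case we need has a direct proof.

\begin{lemma}\label{lem:log}
Let $A,B,\lambda>0$, and let $a_n$ be integers with $A\lambda^n/n\leq a_n\leq B\lambda^n/n$ for all large $n$. Then $f(z)=\sum a_nz^n$ is transcendental over $\Q(z)$.
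\end{lemma}

\begin{proof}
Let $z$ increase to $\rho=1/\lambda$ along the reals. Comparison with $-\log(1-\lambda z)$ shows that $f(z)\to\infty$ and that $(\rho-z)f(z)^i\to0$ for each $i$. Suppose that $\sum_i p_i(z)f(z)^i=0$ for finitely many $p_i\in\R[z]$, not all zero. After dividing by a power of $z-\rho$ we may assume that the polynomial $Q(y)=\sum_i p_i(\rho)y^i$ is non-zero. Then
\[
Q(f(z))=\sum_i\bigl(p_i(\rho)-p_i(z)\bigr)f(z)^i\longrightarrow0.
\]
But a non-zero polynomial does not tend to $0$ at infinity.
\end{proof}

For completeness we also prove the result of \cite{CHHR}. The device of a most efficient word, used in the next lemma, is familiar from the growth of virtually abelian groups (compare \cite{Be}). We write $\ell(W)$ for the length of a word $W$, and $|g|_{cj}$ for the least length of a conjugate of $g$.

\begin{lemma}\label{lem:line}
If $G$ is infinite and virtually cyclic, it has a normal subgroup $\gen w$ of finite index such that $|w^k|=|k||w|$ for all $k\in\Z$.
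\end{lemma}

\begin{proof}
Let $\gen t$ be a normal subgroup of finite index $m$, and consider the words $W$ that represent a power $t^{e(W)}$. Among those of length between $1$ and $m$, let $W_0$ maximize $|e(W)|/\ell(W)$, and call the maximum $\mu$. By the pigeonhole principle, a longer $W$ has a subword $V$ of length between $1$ and $m$ that represents a power of $t$. Deleting $V$ changes $e(W)$ by $\pm e(V)$. By induction, $|e(W)|\leq\mu\ell(W)$ for all $W$. Hence $\mu>0$ and all powers of $W_0$ are geodesic. Let $w$ be the element represented by $W_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:bounds}]
Part (2) is immediate from Lemma \ref{lem:log}.

In part (1) we may assume that $G$ is infinite. Take $w$ from Lemma \ref{lem:line}, put $m=[G:\gen w]$, and let $T$ be a transversal of $\gen w$ in the centralizer $C_G(w)$. An element $g$ of infinite order has a non-trivial power in $\gen w$, so it centralizes $w$, and $g=w^kr$ with $r\in T$. If $r^m=w^e$, then $g^m=w^{km+e}$, so $g$ can be primitive only if $|km+e|\leq m$. Thus there are finitely many primitive elements, and there are just two commensurability classes. So $\phi_{pc}$ and $\phi_{cm}$ are eventually constant.

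An element $r\notin C_G(w)$ inverts $w$, so $w^krw^{-k}=w^{2k}r$. Hence only finitely many conjugacy classes lie outside the normal subgroup $C_G(w)$, and $(1-z)\cG_{cj}(z)$ differs by a polynomial from
\begin{equation}\label{eq:vc}
\sum_{r\in T}\ \sum_{k\in\Z}\frac{z^{|w^kr|_{cj}}}{[G:C_G(w^kr)]}.
\end{equation}
Fix $r\in T$. It has finitely many conjugates, and $x(w^kr)x^{-1}=w^{\pm k}xrx^{-1}$ for $x\in G$. It follows that the integers $|w^kr|_{cj}-k|w|$, $k\geq0$, are non-increasing and bounded below, and so are eventually constant. It also follows that $C_G(w^kr)=C_G(w)\cap C_G(r)$ for large $k$. The same applies with $w^{-1}$ in place of $w$. So \eqref{eq:vc} is a polynomial plus finitely many geometric series.
\end{proof}

\section{Four points at a time: balls and stable length}\label{sec:four}

From now on $G$ is a non-elementary hyperbolic group, $\d(x,y)=|x^{-1}y|$ and $b(n)=\#\ball(n)$. Since $b$ is submultiplicative, $b(n)\geq\lambda^n$. Since $G$ contains a free group of rank two \cite[Chapter 8]{GH}, $\lambda>1$.

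We use hyperbolicity in its four-point form \cite[III.H.1.20--1.22]{BH}: there is an integer $\delta\geq1$ such that, for all $x,y,p,q\in G$,
\begin{equation}\label{eq:four}
\d(x,y)+\d(p,q)\leq\max\{\d(x,p)+\d(y,q),\ \d(x,q)+\d(y,p)\}+\delta.
\end{equation}
When $p$ lies on a geodesic from $x$ to $y$, this becomes
\begin{equation}\label{eq:geo}
\d(p,q)\leq\max\{\d(x,q)-\d(x,p),\ \d(y,q)-\d(y,p)\}+\delta.
\end{equation}

The first lemma is Coornaert's estimate \cite{Co}. Inequality \eqref{eq:conv} in its proof is a version for balls of \cite[Lemma 4]{Va}.

\begin{lemma}\label{lem:balls}
There is a constant $C$ such that $b(n)\leq C\lambda^n$ for all $n$.
\end{lemma}

\begin{proof}
Let $x\in\ball(2n)$ and $r=\lfloor|x|/2\rfloor$. On a geodesic from $1$ to $x$, choose a vertex $p$ at distance at least $r$ from both ends. If $x=gh$ with $g,h\in\ball(n)$, then $g$ is within $n$ of both ends, so $\d(p,g)\leq n-r+\delta$ by \eqref{eq:geo}. Counting the pairs $(g,h)$ according to their product, we get
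\begin{equation}\label{eq:conv}
b(n)^2\leq\sum_{r=0}^n b(2r+1)\,b(n-r+\delta)\leq b(1)b(\delta)\sum_{k=0}^n b(2n-2k)\,b(k).
\end{equation}
Put $M(n)=\max_{j\leq n}b(j)\lambda^{-j}$ and $C=b(1)b(\delta)\sum_{k\geq0}b(k)\lambda^{-2k}$. The series converges because $b(k)^{1/k}\to\lambda>1$. As $M$ is non-decreasing, \eqref{eq:conv} gives $M(n)^2\leq CM(2n)$, and hence
\[
(M(n)/C)^{2^i}\leq M(2^in)/C\qquad\text{for all }i.
\]
Since $M$ grows subexponentially, this forces $M(n)\leq C$.
\end{proof}

The \emph{stable length} $\tau(g)=\lim_k|g^k|/k$ is a conjugacy invariant satisfying $\tau(g)\leq|g|$ and $\tau(g^k)=|k|\tau(g)$. The next estimates are classical in substance; see \cite[Chapters 9 and 10]{CDP}.

\begin{lemma}\label{lem:shorten}
Let $u$ be a vertex on a geodesic from $1$ to $g$, with $t=|u|\leq|g|/2$. Then
\[
|u^{-1}gu|\leq\max\{|g|-2t,\ \tau(g)\}+3\delta.
\]
In particular, taking $t=\lfloor|g|/2\rfloor$,
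\begin{equation}\label{eq:tau}
|g|_{cj}\leq\tau(g)+4\delta\qquad\text{for all }g\in G.
\end{equation}
\end{lemma}

\begin{proof}
Applying \eqref{eq:geo} to $(x,y,p,q)=(1,g,u,gu)$ and to $(g,g^2,gu,1)$ gives
\begin{align*}
\d(u,gu)&\leq\max\{|gu|-t,\ 2t-|g|\}+\delta,\\
|gu|&\leq\max\{|g|-t,\ |g^2|-|g|+t\}+\delta.
\end{align*}
Thus $|u^{-1}gu|\leq\max\{|g|-2t,\,s\}+3\delta$, where $s=|g^2|-|g|-\delta$.

It remains to see that $s\leq\tau(g)$, and we may assume $s>0$. By \eqref{eq:four} for $(1,g^2,g,g^{k+1})$,
\[
|g^k|+s\leq\max\{|g^{k-1}|,|g^{k+1}|\}.
\]
By induction on $k\geq1$, the maximum is always $|g^{k+1}|$. So $\tau(g)\geq s$.
\end{proof}

\section{Proof of Theorem \ref{thm:bounds}: counting the classes}\label{sec:bounds}

Both $\phi_{pc}$ and $\phi_{cm}$ are at most $\phi_{cj}$. It is therefore enough to bound the first two from below and the third from above.

\subsection{The lower bound: elements of large stable length}

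Let $K$ be a positive even integer and set
\[
R_n=\{g\in\ball(n)\mid\tau(g)\geq n-K\}.
\]

\begin{lemma}\label{lem:most}
For every $\e>0$ one can choose $K$ so that $\#(\ball(n)\setminus R_n)\leq\e\lambda^n$ for all $n\geq2K$.
\end{lemma}

\begin{proof}
Each $g\in\ball(n)\setminus R_n$ equals $uxu^{-1}$ with $|u|\leq K/2$ and $|x|\leq n-K+3\delta$. Indeed, use Lemma \ref{lem:shorten} with $t=K/2$ if $|g|\geq K$, and take $u=1$ otherwise. By Lemma \ref{lem:balls} there are at most $C^2\lambda^{3\delta-K/2}\lambda^n$ such pairs $(u,x)$.
\end{proof}

An edge path $\gamma$ in the Cayley graph is a \emph{$(2,2K)$-quasi-geodesic} if $|i-j|\leq2\,\d(\gamma(i),\gamma(j))+2K$ for all $i,j$. The stability of quasi-geodesics \cite[III.H.1.7]{BH}, together with the slimness of geodesic quadrilaterals, provides an integer $D=D(K,\delta)$ with the following property.
\begin{enumerate}
\item[(S)] Let $\alpha,\beta$ be $(2,2K)$-quasi-geodesics whose corresponding endpoints are at distance at most $r$. Every vertex of $\alpha$ farther than $r+D$ from both ends of $\alpha$ is within $D$ of a vertex of $\beta$.
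\end{enumerate}

Assume that $n\geq5K+4D$. For $g\in R_n$, choose a geodesic from $1$ to $g$ and extend it to a path $\gamma_g\colon\Z\to G$ by $\gamma_g(i+|g|)=g\gamma_g(i)$. The ends of a subpath of length $k|g|$ are at distance at least $\tau(g^k)\geq k|g|-kK$. So for every subpath of length at most $k|g|$, the length exceeds the distance between the ends by at most $kK$. Since $|g|\geq n-K\geq2K$, we obtain
\begin{equation}\label{eq:axis}
\d(\gamma_g(i),\gamma_g(j))\geq|i-j|-K\left\lceil\frac{|i-j|}{|g|}\right\rceil\geq\frac{|i-j|}2-K.
\end{equation}
In particular $\gamma_g$ is a $(2,2K)$-quasi-geodesic.

\begin{lemma}\label{lem:fibre}
There is a constant $L$, independent of $n$, such that every commensurability class contains at most $Ln$ elements of $R_n$.
\end{lemma}

\begin{proof}
Fix $g\in R_n$, and let $h\in R_n$ satisfy $xh^px^{-1}=g^q$ with $p,q\neq0$. The vertices $xh^{\pm pk}=g^{\pm qk}x$ of $x\gamma_h$ are within $|x|$ of the vertices $g^{\pm qk}$ of $\gamma_g$. For large $k$, property (S) shows that $x$ and $xh$ are within $D$ of vertices $\gamma_g(i)$ and $\gamma_g(j)$. Hence
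\[
h\in\ball(D)\,\gamma_g(i)^{-1}\gamma_g(j)\,\ball(D).
\]
Shifting $i$ and $j$ by the same multiple of $|g|$ does not change this set, so we may assume that $0\leq i<n$. Since $n-K\leq|h|\leq n$,
\[
n-K-2D\leq\d(\gamma_g(i),\gamma_g(j))\leq n+2D.
\]
By \eqref{eq:axis}, $|i-j|\leq2(n+2D+K)\leq3|g|$. Using the first inequality of \eqref{eq:axis} again, we get $n-K-2D\leq|i-j|\leq n+2D+3K$. So we can take $L=2(4K+4D+1)\,b(D)^2$.
\end{proof}

\begin{proof}[Proof of the lower bound]
Choose $K$ by Lemma \ref{lem:most} with $\e=1/2$, so that $\#R_n\geq\lambda^n/2$. By Lemma \ref{lem:fibre}, $R_n$ meets at least $\lambda^n/(2Ln)$ commensurability classes. This bounds $\phi_{cm}(n)$.

On each of these classes $\tau$ is positive. By \eqref{eq:tau} it takes only finitely many values up to $n$, so it attains its minimum on the class at some element $g$. An equation $g^m=h^k$ with $0<|m|<|k|$ would give $\tau(h)<\tau(g)$, so $g$ is primitive. Also $|g|_{cj}\leq n+4\delta$ by \eqref{eq:tau}. Therefore $\phi_{pc}(n+4\delta)\geq\lambda^n/(2Ln)$, which gives the bound for $\phi_{pc}$.
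\end{proof}

\subsection{The upper bound: commuting factorizations}

For $0\leq m\leq n/2$, let $P_{n,m}$ be the set of elements $g$ of length exactly $n$ that can be written as $g=uv=vu$ with $|u|\leq m$ and $|v|\leq n-m$.

\begin{lemma}\label{lem:commute}
$\#P_{n,m}\leq C^2\lambda^{n-m+\delta}$.
\end{lemma}

\begin{proof}
We have $\d(g,v)=|u|$ and $\d(g,u)=|v|$. So \eqref{eq:four} for $(1,g,u,v)$ gives $n+|u^{-1}v|\leq2(n-m)+\delta$. Thus $g=u^2(u^{-1}v)$ is determined by $u\in\ball(m)$ and $u^{-1}v\in\ball(n-2m+\delta)$. Now apply Lemma \ref{lem:balls}.
\end{proof}

\begin{proof}[Proof of the upper bound]
Let $\sigma(n)$ be the number of conjugacy classes whose shortest elements have length $n\geq1$. For each such class $c$, fix a word $x_1\cdots x_n$ representing an element of $c$. The elements
\[
g_i=x_{i+1}\cdots x_nx_1\cdots x_i,\qquad 0\leq i\leq n/2,
\]
lie in $c$, and so have length exactly $n$. Given $i$, let $j\leq n/2$ be the largest index with $g_j=g_i$. If $u=x_{i+1}\cdots x_j$ and $v=x_{j+1}\cdots x_nx_1\cdots x_i$, then $uv=g_i=g_j=vu$. Hence $g_i\in P_{n,j-i}$.

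The map $(c,i)\mapsto(g_i,j-i)$ is injective: the element $g_i$ determines $c$, hence the chosen word, hence $j$, and then $j-i$ determines $i$. By Lemma \ref{lem:commute},
\[
\frac n2\,\sigma(n)\leq\sum_{0\leq m\leq n/2}\#P_{n,m}\leq\frac{C^2\lambda^{\delta+1}}{\lambda-1}\,\lambda^n.
\]
Consequently $\phi_{cj}(n)\leq b(\lfloor n/2\rfloor)+\sum_{n/2<k\leq n}\sigma(k)=O(\lambda^n/n)$.
\end{proof}

This completes the proofs of Theorems \ref{thm:bounds} and \ref{thm:main}.

\section{Split elements and a narrower notion of primitivity}\label{sec:split}

For $g$ of infinite order, let $E^+(g)$ be the group of elements that commute with some non-trivial power of $g$. In any hyperbolic group, $E^+(g)$ has a finite normal subgroup $F(g)$ with infinite cyclic quotient; for this standard fact see \cite[Chapter 8]{GH} or \cite[Section 6]{CK1}. Call $g$ \emph{split} if $E^+(g)$ is the internal direct product $\gen g\times F(g)$.

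Definition 4.1 of \cite{AC} asks that $E^+(g)=\gen gF\cong\gen g\times F$ for some finite subgroup $F$. Split elements satisfy this condition. The condition in turn implies that $g$ is primitive: $g$ then generates $E^+(g)/F(g)$, so an equation $g^m=h^k$ with $m\neq0$ forces $k$ to divide $m$. The converse can fail. For example, let the free group on $a,b$ act on $\Z/3\Z$ with $a$ acting by inversion. In the semidirect product $a$ is primitive, but $E^+(a)=(\Z/3\Z)\rtimes\gen a$ has no such decomposition.

Narrowing the definition affects neither the upper bound nor the finiteness of the set of primitive elements in a virtually cyclic group. So both theorems hold with \cite[Definition 4.1]{AC} once we prove the following.

\begin{proposition}\label{prop:split}
There is $A'>0$ such that, for large $n$, at least $A'\lambda^n/n$ conjugacy classes of split elements meet $\ball(n)$.
\end{proposition}

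Call a subset of $G$ \emph{negligible} if it has $o(\lambda^n)$ elements in $\ball(n)$. This property is preserved by finite unions and by left and right translation. Gou\"ezel, Math\'eus and Maucourant \cite{GMM} proved that every subgroup of infinite index is negligible. We only need centralizers, for which there is a direct argument. It is modelled on the classical proof that a subgroup with a domain of discontinuity has a convergent Poincar\'e series at the ambient exponent.

\begin{lemma}\label{lem:centralizer}
If $f$ has infinitely many conjugates, then $C_G(f)$ is negligible.
\end{lemma}

\begin{proof}
Choose a positive integer $t$ with $2C\lambda^{\delta-t}\leq1/2$. Passing to a conjugate, assume that $|f|\geq4t+\delta$. Let $Y=\{y\in G\mid\d(y,fy)\geq2|y|\}$.

We first show that $\#(Y\cap\ball(m))\geq\lambda^m/2$ for all $m\geq0$. Let $u_\pm$ be vertices at distance $t$ from $1$ on geodesics from $1$ to $f^{\pm1}$. By Lemma \ref{lem:balls}, at least $\lambda^m/2$ elements $y\in\ball(m)$ are farther than $m-t+\delta$ from both $u_+$ and $u_-$. For these, \eqref{eq:geo} gives $\d(f^{\pm1},y)>m+|f|-2t$. Then \eqref{eq:four} for $(f,y,1,fy)$ gives
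\[
2m+|f|<\max\{|f|+\d(y,fy),\ 2|y|\},
\]
so $y\in Y$.

Next let $c\in C_G(f)$, and suppose that $y$ and $y'=cy$ both lie in $Y$. Then $\d(y',fy')=\d(y,fy)\geq|y|+|y'|$, while \eqref{eq:four} for $(y',fy',1,c)$ gives
\[
\d(y',fy')+|c|\leq|y|+|y'|+|f|+\delta.
\]
So $|c|\leq|f|+\delta$, and multiplication $C_G(f)\times Y\to G$ is at most $b(|f|+\delta)$-to-one. Counting the pairs $(c,y)$ with $|c|+|y|\leq n$, we find
\[
\sum_{c\in C_G(f)\cap\ball(n)}\tfrac12\lambda^{n-|c|}\leq b(|f|+\delta)\,C\lambda^n.
\]
Hence $\sum_{c\in C_G(f)}\lambda^{-|c|}$ converges, which implies that $C_G(f)$ is negligible.
\end{proof}

\begin{lemma}\label{lem:kernel}
If $g\in R_n$ and $n\geq5K+4D$, then $F(g)\subseteq\ball(2D+5\delta)$.
\end{lemma}

\begin{proof}
Let $f\in F(g)$. As $\tau(f)=0$, \eqref{eq:tau} provides $x$ with $\d(x,fx)\leq4\delta$. If $w$ is a power of $g$ commuting with $f$, then $f$ also moves $w^{-1}x$ and $wx$ by at most $4\delta$. By \eqref{eq:geo} with $q=fp$, it moves each vertex $p$ of a geodesic between these points by at most $5\delta$. If the power is large, this geodesic passes within $D$ of $1$, by (S) applied to the subpath of $\gamma_g$ from $w^{-1}$ to $w$.
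\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:split}]
Let $N$ be the union of the finite conjugacy classes of $G$. Each $f\in N$ has finite order, since otherwise the virtually cyclic group $E^+(f)$ would have finite index. So $N$ is finite by \eqref{eq:tau}, and $H=C_G(N)$ has finite index. Hence there is $\e>0$ with $\#(H\cap\ball(n))\geq3\e\lambda^n$ for large $n$. Choose $K$ for this $\e$ by Lemma \ref{lem:most}.

Suppose that $g\in R_n$ and $f\in F(g)\setminus N$. By Lemma \ref{lem:kernel}, both $f$ and $g^{-1}fg$ lie in $\ball(2D+5\delta)$. This confines $g$ to a finite union, independent of $n$, of cosets of centralizers, which is negligible by Lemma \ref{lem:centralizer}. So for large $n$ at least $\e\lambda^n$ elements $g\in R_n\cap H$ have $F(g)\subseteq N$, and therefore centralize $F(g)$. By Lemma \ref{lem:fibre} they meet at least $\e\lambda^n/(Ln)$ commensurability classes.

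Such an element $g$ is split if it generates $E^+(g)/F(g)$. Otherwise $gf=h^k$ for some $f\in F(g)$, $h\in E^+(g)$ and $k\geq2$, so $g^m=h^{km}$, where $m$ is the order of $f$. Then $h$ is commensurable with $g$, and $|h|_{cj}\leq n/2+4\delta$ by \eqref{eq:tau}. This can happen in only $O(\lambda^{n/2})$ commensurability classes. Each of the remaining ones contains a split element of $\ball(n)$.
\end{proof}

\end{document}
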